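\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbbm{C}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Esq}{E_{\rm sq}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Logarithmic obstructions for the squashed entanglement]{Logarithmic obstructions to finite optimal extensions for the squashed entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squashed entanglement is an infimum over an ancilla of unrestricted dimension, and one would like to know for which states a finite ancilla suffices. A first state for which it does not was found only recently. We settle the question for all states of full rank, in all local dimensions: a finite-dimensional optimal extension exists if and only if the state is separable. In the entangled case, every additional ancilla dimension strictly lowers the optimal conditional mutual information, even if a classical register of any size is free. The proof confronts the logarithmic branching of the entropy gradient with a supporting hyperplane, which turns optimality into algebraic relations. We extend the result to several rank-deficient families, including all mixed entangled Bell-diagonal states, and apply it to channels and to the quantum information bottleneck.
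\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Auxiliary systems} appear in many formulas of information theory. If they are classical, Carath\'eodory's theorem usually bounds their size, so that an infimum over them becomes a minimum over a compact set. If they are quantum and are conditioned on, this tool is not available. A formula may then involve only one copy of a state and still hide a limit of growing dimensions.

Our aim is to decide when this limit is needed for the \emph{squashed entanglement} \cite{Tucci,CW}
\[
\Esq(\rho):=\inf\big\{\tfrac12 I(A:B|V)_\omega\;\big|\;\tr_V\omega=\rho,\ \dim V<\infty\big\}
\]
of a state $\rho$ on $A\otimes B$. This entanglement measure is additive and lies between distillable entanglement and entanglement cost. Whether its infimum is a minimum was asked by Christandl and Winter in \cite{CW}.

To make the question concrete, allow a conditioning system that consists of $\C^n$ together with an arbitrarily large classical register, and call the optimal value $E_n(\rho)$. Then
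\begin{equation}\label{eq:chain}
E_1(\rho)\geq E_2(\rho)\geq E_3(\rho)\geq\ldots,\qquad \lim_{n\to\infty}E_n(\rho)=\Esq(\rho),
\end{equation}
and a finite-dimensional optimal extension exists exactly if the sequence is eventually constant. For pure states and for separable states it is constant from the start. What happens for a Bell pair mixed with a little white noise, or for an entangled state drawn at random? We will see that for every entangled state of full rank \emph{all} inequalities in Eq.(\ref{eq:chain}) are strict (Thm.\ref{thm:main}).

Our argument bears some resemblance to an idea of Blakaj and Wolf \cite{BW}. They ruled out algebraic finite-ancilla descriptions of entropy level sets by analytically continuing the Gauss map, i.e., the direction of the gradient. A finite ancilla would allow only finitely many branches, whereas the logarithm produces infinitely many. Counting branches is not enough in our case, because $E_n$ contains logarithms itself. We use instead the \emph{jump} between neighboring branches of the gradient. At a branch point this jump is a combination of support projectors. If two consecutive terms in Eq.(\ref{eq:chain}) coincide, the existence of a normal vector to the graph of $E_{n+1}$ fixes the sign of the jump, and this forces the projectors to commute. The remaining work is algebraic and shows that the state cannot be entangled.

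Dimension bounds for quantum auxiliary systems were studied in general by Beigi and Gohari \cite{BG}. The closest earlier result is due to Ahmed and Smith \cite{AS}, who gave the first example of a state for which no finite-dimensional extension is optimal, and thereby excluded a universal bound. Wolff et al.\ \cite{WCDHW} transferred this example to the information bottleneck of a binary source, also in the presence of free classical storage. An example does not tell whether the phenomenon survives noise, or whether it is the exception or the rule. These are the questions answered here, and our proofs do not use \cite{AS,WCDHW}.

Two further ingredients have precedents. Terms of the form $t\ln t$ were exploited by Siddhu \cite{Siddhu} to prove positivity and non-additivity of the coherent information. The splitting of a system shared by two commuting projectors is due to Bravyi and Vyalyi \cite{BV}.

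\section{Preliminaries}

All Hilbert spaces are finite-dimensional, and $\cL(X)$ is the algebra of operators on $X$. Tensor factors $\1$ are mostly omitted. For a positive semidefinite operator $\omega$, not necessarily normalized, we write $\omega_X$ for its marginal on $X$ and $S(X)_\omega:=S(\omega_X):=-\tr[\omega_X\ln\omega_X]$. Logarithms of such operators are set to zero on the kernel. The quantities
\[
S(B|V):=S(BV)-S(V),\qquad I(A:B|V):=S(B|V)-S(B|AV)
\]
are homogeneous of degree one in $\omega$. We use that $I(A:B|V)\geq0$, that $S(B|V)$ is concave and hence superadditive, and that the relative entropy does not increase under partial traces \cite{LR,Lindblad}. Moreover, $I(A:B|V)_\omega=0$ implies that $\omega_{AB}$ is separable \cite{HJPW}.

The precise definition of the functions in Eq.(\ref{eq:chain}) is
\begin{equation}\label{eq:En}
E_n(\rho):=\min\Big\{\tfrac12\sum_j I(A:B|V)_{\omega_j}\;\Big|\;\omega_j\geq0,\ \sum_j\tr_V\omega_j=\rho\Big\},\qquad V=\C^n,
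\end{equation}
where $j$ runs over any finite set. The pairs $\big(\omega_{AB},I(A:B|V)_\omega\big)$ with $\omega$ a state form a compact set, whose convex hull is again compact. Hence the minimum exists. The function $E_n$ is convex and vanishes exactly on the separable states. The extension $\sum_j\omega_j\otimes|j\rangle\langle j|$ shows that $E_n\geq\Esq$, which gives Eq.(\ref{eq:chain}).

It will be convenient to purify extensions. For a vector $\psi\in A\otimes B\otimes V\otimes W$ and a subsystem $X$, let $\psi_X$ be the marginal of $|\psi\rangle\langle\psi|$ and $P_X$ the orthogonal projector onto its support. Since complementary marginals have equal entropy,
\begin{equation}\label{eq:I}
I(\psi):=I(A:B|V)_\psi=S(B|V)_\psi+S(B|W)_\psi
\end{equation}
is invariant under $A\leftrightarrow B$ and under $V\leftrightarrow W$. We put $K_{BV}:=\ln\psi_V-\ln\psi_{BV}$, and likewise for the other pairs of systems.

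Three consequences of the Schmidt decomposition of a vector $\psi\in X\otimes Y$ will be used repeatedly:
\begin{enumerate}
\item[(a)] $x\in\cL(X)$ satisfies $x\psi=0$ if and only if $xP_X=0$.
\item[(b)] $\{h\psi\,|\,h\in\cL(Y)\}=\supp\psi_X\otimes Y$.
\item[(c)] If $\varphi\in X\otimes Y'$ has $\supp\varphi_X=\supp\psi_X$ and both $\varphi_{Y'}$ and $\psi_Y$ are invertible, then $\psi=G\varphi$ for an invertible $G:Y'\to Y$.
\end{enumerate}
Finally, an operator $x$ is said to \emph{preserve} an orthogonal projector $P$ if $(\1-P)xP=0$. If both $x$ and $x^*$ preserve $P$, then $x$ commutes with $P$.

\section{Properties of finite-dimensional minimizers}

In this section we derive conditions that must hold whenever the sequence in Eq.(\ref{eq:chain}) stalls at a positive value. We first isolate the multivalued part of the entropy along a curve.

\begin{lemma}\label{lem:branch}
Let $\omega(t)$ be a polynomial with Hermitian matrix coefficients such that $\omega(t)\geq0$ for $t\geq0$, and let $P$ be the support projector of $\omega(0)$. There are functions $a,b$, holomorphic near zero, such that
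\begin{equation}\label{eq:branch}
S(\omega(t))=-a(t)\ln t+b(t)
\end{equation}
for small $t>0$, where $a(0)=0$, $b(0)=S(\omega(0))$ and $a'(0)=\tr[(\1-P)\omega'(0)]$. If $a'(0)=0$, then $b'(0)=-\tr[\omega'(0)(\1+\ln\omega(0))]$.
\end{lemma}

\begin{proof}
By Rellich's theorem (Sec.II.6 in \cite{Kato}), the eigenvalues $\lambda_i(t)$ and an orthonormal basis of eigenvectors $u_i(t)$ can be chosen analytic near $t=0$. Then $\lambda_i'(0)=\langle u_i(0)|\omega'(0)|u_i(0)\rangle$. Write each eigenvalue that does not vanish identically as $\lambda_i(t)=t^{m_i}\mu_i(t)$ with $\mu_i(0)>0$. Eq.(\ref{eq:branch}) holds with $a:=\sum_i m_i\lambda_i$ and $b:=-\sum_i\lambda_i\ln\mu_i$, and
\[
a'(0)=\sum_{i:\,m_i=1}\mu_i(0)=\sum_{i:\,\lambda_i(0)=0}\lambda_i'(0)=\tr[(\1-P)\omega'(0)].
\]
If this vanishes, no $m_i$ equals one. Only the terms with $m_i=0$ then contribute to $b'(0)$, and they give the stated value.
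\end{proof}

Thus the derivative of the entropy changes by $-2\pi i\,a'(t)$ when it is continued once around the origin. The value $a'(0)$ is the jump referred to in the introduction.

We now bring in the normal vector. Fix an integer $n\geq1$, a subspace $\cH\subseteq A\otimes B$ and a Hermitian operator $N$ supported on $\cH$, and suppose that
\begin{equation}\label{eq:F}
F(\psi):=I(\psi)-\langle\psi|N|\psi\rangle\geq0\quad\text{for all }\psi\in\cH\otimes V\otimes W\text{ with }\dim V\leq n+1,
\end{equation}
where $W$ is arbitrary. Call such a vector \emph{tight} if $F(\psi)=0$ and $\dim V\leq n$. Call it \emph{minimal} if it is tight, has $I(\psi)>0$, and has the least value of $\dim V+\dim W$ among all vectors with these two properties.

\begin{lemma}\label{lem:normal}
Let $\rho$ be an entangled state with support $\cH$. If $E_n(\rho)=E_{n+1}(\rho)$, then there is an $N$ that satisfies Eq.(\ref{eq:F}) and admits a minimal vector.
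\end{lemma}

\begin{proof}
A finite convex function has a supporting hyperplane at every relative interior point of its domain (Thm.23.4 in \cite{Rockafellar}). Applying this to $2E_{n+1}$ on the states supported in $\cH$, we get an $N$ with $2E_{n+1}(\sigma)\geq\tr[N\sigma]$ for all these states and with equality at $\sigma=\rho$. By homogeneity, this implies Eq.(\ref{eq:F}).

Let $\psi_j$ purify the operators $\omega_j$ of an optimal family in Eq.(\ref{eq:En}). Then $\sum_jF(\psi_j)=2E_n(\rho)-\tr[N\rho]=0$, so that all $\psi_j$ are tight. As $E_n(\rho)>0$, one of them has $I(\psi_j)>0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Assume Eq.(\ref{eq:F}) and let $\psi$ be minimal. Then $\psi_V$ is invertible, and:
\begin{enumerate}
\item $\langle\xi|P_{AV}+P_{BV}-P_{ABV}|\xi\rangle\leq\|\xi\|^2$ for all $\xi\in\cH\otimes V$,
\item $(K_{BV}+K_{BW}-N)\psi$ is orthogonal to $\cH\otimes V\otimes W$,
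\item $0$ and $\1$ are the only orthogonal projectors on $V$ that commute with both $P_{BV}$ and $P_{BV}K_{BV}P_{BV}$.
\end{enumerate}
All statements remain true under $A\leftrightarrow B$ and under $V\leftrightarrow W$.
\end{theorem}

\begin{proof}
If $\psi_V$ or $\psi_W$ were singular, we could replace the corresponding space by the support, contrary to minimality.

(1): Enlarge $W$ by a unit vector $w\perp W$ and let $\psi(t):=\psi+\sqrt t\,\xi\otimes w$. Then $\psi(t)_{ABV}=\psi_{ABV}+t|\xi\rangle\langle\xi|$. We apply Lem.\ref{lem:branch} to the four entropies in $I(A:B|V)$. Since $P_V=\1$ and $F(\psi)=0$, this gives
\[
F(\psi(t))=\langle\xi|\1-P_{AV}-P_{BV}+P_{ABV}|\xi\rangle\;t\ln(1/t)+O(t).
\]
By Eq.(\ref{eq:F}) the coefficient of $t\ln(1/t)$ cannot be negative. For the version with $V\leftrightarrow W$ we enlarge $V$ instead. This is allowed because Eq.(\ref{eq:F}) holds up to dimension $n+1$.

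(2): Consider $\psi+t\delta$ with $\delta\in\cH\otimes V\otimes W$. For each marginal $X$ we have $a'(0)=2\re\langle\delta|\1-P_X|\psi\rangle=0$. Lem.\ref{lem:branch} and Eq.(\ref{eq:I}) therefore yield
\[
0\leq F(\psi+t\delta)=2t\re\langle\delta|K_{BV}+K_{BW}-N|\psi\rangle+o(t).
\]
The claim follows since the phase of $\delta$ is arbitrary.

(3): If $\sigma\geq0$ on $BV$ is supported in $\supp\psi_{BV}$, then monotonicity of the relative entropy of $\sigma$ and $\psi_{BV}$ under $\tr_B$ reads $S(B|V)_\sigma\leq\tr[\sigma K_{BV}]$. Let $p\neq0,\1$ commute with the two operators in (3), and set $q:=\1-p$. The inequality applies to $p\psi_{BV}p$ and $q\psi_{BV}q$, so that
\[
S(B|V)_{p\psi}+S(B|V)_{q\psi}\leq\tr[\psi_{BV}K_{BV}]=S(B|V)_\psi.
\]
Furthermore, $\psi_{ABW}=(p\psi)_{ABW}+(q\psi)_{ABW}$. Hence the same inequality holds for $S(B|W)$ by superadditivity, and the expectation value of $N$ is additive. It follows that $F(p\psi)+F(q\psi)\leq F(\psi)=0$. So $p\psi$ and $q\psi$ are tight, which in turn gives $I(p\psi)+I(q\psi)=\langle\psi|N|\psi\rangle=I(\psi)>0$. Both vectors use only a proper subspace of $V$, and one of them thus contradicts minimality.

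The proofs of (2) and (3) apply verbatim after either exchange of systems.
\end{proof}

\section{Full-rank entangled states have no finite optimal extension}

If $\cH$ is the whole space, part (1) of Thm.\ref{thm:criterion} becomes an operator inequality and part (2) an equation for $\psi$. We now show that these conditions are incompatible with $I(\psi)>0$.

\begin{theorem}\label{thm:main}
Let $\rho$ be an entangled state of full rank on $A\otimes B$. Then
\begin{equation}\label{eq:strict}
E_n(\rho)>E_{n+1}(\rho)>\Esq(\rho)\qquad\text{for all }n\geq1.
\end{equation}
In particular, the squashed entanglement of a full-rank state is attained by a finite-dimensional extension if and only if the state is separable.
\end{theorem}

\emph{Remarks:} 1. The theorem applies to an open and dense subset of full measure within the entangled states, for any local dimensions. It covers all entangled Werner and isotropic states in the interior of their parameter ranges.

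2. Some assumption on the support is necessary, as pure entangled states show. Other supports are treated in the next section.

\begin{proof}
By Lem.\ref{lem:normal} it suffices to show that \emph{no minimal vector exists if $\cH=A\otimes B$}. Suppose that $\psi$ is one. We will only use the properties listed in Thm.\ref{thm:criterion}, so that every conclusion also holds under $A\leftrightarrow B$ and $V\leftrightarrow W$. Abbreviate
\[
P:=P_{AV},\qquad Q:=P_{BV},\qquad \Pi:=P_{ABV},\qquad k:=QK_{BV}Q.
\]

\emph{Step 1: The supports commute.} Since $\Pi\leq P$ and $\Pi\leq Q$, both $P-\Pi$ and $Q-\Pi$ are projectors. By Thm.\ref{thm:criterion}(1) their sum is at most $\1$, so they are orthogonal to each other. This means
\begin{equation}\label{eq:commute}
PQ=QP=\Pi.
\end{equation}
Consider the unital algebras
\[
\cA:=\{g\in\cL(V)\,|\,g\text{ preserves }Q\},\qquad \cB:=\{g\in\cL(V)\,|\,g\text{ preserves }P\}.
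\]
We claim that
\begin{equation}\label{eq:intersection}
\cA\cap\cB=\{g\in\cL(V)\,|\,g\psi=h\psi\text{ for some }h\in\cL(W)\}.
\end{equation}
Indeed, any $g\in\cA\cap\cB$ preserves $\Pi$ by Eq.(\ref{eq:commute}), so that (b) provides $h$. Conversely, $g\psi=h\psi$ implies $(\1-P)g\psi=h(\1-P)\psi=0$. Hence $g\in\cB$ by (a), and $g\in\cA$ in the same way.

\emph{Step 2: A consequence of stationarity.} Next, we show that
\begin{equation}\label{eq:derivation}
g\in\cB\ \text{ and }\ [g,Q]=0\quad\Longrightarrow\quad [g,k]\text{ preserves }P.
\end{equation}
Such a $g$ lies in $\cA\cap\cB$, so that $(g-h)\psi=0$ for some $h\in\cL(W)$. By Thm.\ref{thm:criterion}(2) we have $K_{BV}\psi+K_{BW}\psi=N\psi$. Let us apply $(\1-P)(g-h)$ to this equation. The right-hand side is annihilated because $N$ commutes with $g-h$. The vector $K_{BW}\psi$ is annihilated because it lies in the range of $P$, which is preserved by $g$ and by $h$. What remains is
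\[
0=(\1-P)(g-h)K_{BV}\psi=(\1-P)[g,K_{BV}]\psi.
\]
By (a) and Eq.(\ref{eq:commute}) this gives $(\1-P)[g,K_{BV}]QP=0$. Multiplying from the left by $Q$, which commutes with $P$ and $g$, proves Eq.(\ref{eq:derivation}).

\emph{Step 3: The space $V$ factorizes.} Let $\cC\subseteq\cL(V)$ be the unital $*$-algebra generated by the matrix elements $\langle a|P|a'\rangle$ with $a,a'\in A$. An operator on $BV$ commutes with $P$ if and only if it commutes with $\cC$. In particular, $Q$ commutes with $\cC$.

Let $z$ be a projector in the center of $\cC$. It commutes with $P$ and $Q$, so $[z,k]$ preserves $P$ by Eq.(\ref{eq:derivation}). Being anti-Hermitian, $[z,k]$ then commutes with $P$ and therefore with $z$. As $[z,k]=zk(\1-z)-(\1-z)kz$, this is only possible if $[z,k]=0$. Now Thm.\ref{thm:criterion}(3) gives $z\in\{0,\1\}$. So $\cC$ has trivial center, and there is a unitary identification
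\[
V=V_1\otimes V_2\quad\text{with}\quad\cC=\cL(V_1)\otimes\1.
\]
Here $P$ acts only on $AV_1$, and $Q$ only on $BV_2$.

Let $\cD\subseteq\cL(V_1)$ be the algebra of operators that preserve $P$, so that $\cB=\cD\otimes\cL(V_2)$. Expand $k=\sum_ik_i\otimes y_i$, where the $y_i$ form a Hermitian basis of $\cL(B\otimes V_2)$ and the $k_i\in\cL(V_1)$ are Hermitian. Every $g\in\cD$ commutes with $Q$. Eq.(\ref{eq:derivation}) and the linear independence of the $y_i$ therefore imply $[g,k_i]\in\cD$ for all $i$.

A projector on $V_1$ that commutes with all $k_i$ commutes with $k$ and $Q$, and is thus trivial by Thm.\ref{thm:criterion}(3). Hence the commutant of the $k_i$ is $\C\1$. According to Lem.\ref{lem:star} in the Appendix, $\cD$ is then closed under adjoints. Its elements consequently commute with $P$, and so with all of $\cL(V_1)$. We conclude that $\cD=\C\1$ and
\begin{equation}\label{eq:B}
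\cB=\1\otimes\cL(V_2).
\end{equation}

\emph{Step 4: $\cA\cap\cB=\C\1$.} By Eq.(\ref{eq:B}) and its three exchanged versions, $\cA\cap\cB$ and its counterpart on $W$ are closed under adjoints. Take $g\in\cA\cap\cB$ and $h$ with $g\psi=h\psi$. By Eq.(\ref{eq:intersection}) for $W$, there is a $\tilde g\in\cL(V)$ with $h^*\psi=\tilde g\psi$, and then $\tilde g\in\cA\cap\cB$. We obtain
\[
g\,\psi_{ABV}=\tr_W\big[h|\psi\rangle\langle\psi|\big]=\tr_W\big[|\psi\rangle\langle\psi|h\big]=\psi_{ABV}\,\tilde g^*.
\]
Tracing out $AB$ shows that $\tilde g^*=\theta(g):=\psi_V^{-1}g\,\psi_V$. Thus $\theta$ maps $\cA\cap\cB$ into itself, and its fixed points in $\cA\cap\cB$ commute with $\psi_{ABV}$.

Assume that $\cA\cap\cB\neq\C\1$. As $\theta$ is diagonalizable with positive eigenvalues, there is a non-scalar $g\in\cA\cap\cB$ with $\theta(g)=\mu g$ for some $\mu>0$. Taking adjoints gives $\theta(g^*)=\mu^{-1}g^*$. If $\mu=1$, then $g+g^*$ or $i(g-g^*)$ is a non-scalar Hermitian fixed point. If $\mu\neq1$, comparing determinants shows that $g$ is singular, and $g^*g$ is such a fixed point. In either case, a spectral projector $p\neq0,\1$ of this fixed point commutes with $\psi_{ABV}$, hence with $\psi_{BV}$ and $\psi_V$. This contradicts Thm.\ref{thm:criterion}(3).

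\emph{Step 5: The vector $\psi$ is a product.} Steps 1 and 3 for $W$ give $W=W_1\otimes W_2$ and $P_{ABW}=R_1\otimes R_2$ with projectors $R_1$ on $AW_1$ and $R_2$ on $BW_2$. Let $\alpha\in A\otimes U_1\otimes W_1$ and $\beta\in B\otimes U_2\otimes W_2$ purify $R_1$ and $R_2$, with $U_1,U_2$ as small as possible. By (c),
\[
\psi=G(\alpha\otimes\beta)\quad\text{for an invertible }G:U_1\otimes U_2\to V.
\]
Then $\supp\psi_{AV}=G(\supp\alpha_{AU_1}\otimes U_2)$, so that $G(\1\otimes\cL(U_2))G^{-1}\subseteq\cB$. Similarly, $G(\cL(U_1)\otimes\1)G^{-1}\subseteq\cA$, and by Step 4 this algebra meets $\cB$ only in $\C\1$. In view of Eq.(\ref{eq:B}), Lem.\ref{lem:product} in the Appendix yields $G=G_1\otimes G_2$ with $G_i:U_i\to V_i$.

Therefore $\psi=G_1\alpha\otimes G_2\beta$, and $\psi_{ABV}$ is a tensor product of an operator on $AV_1$ and one on $BV_2$. This implies $I(\psi)=0$, whereas a minimal vector has $I(\psi)>0$.
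\end{proof}

\section{Restricted supports, channels and the bottleneck}

We now relax the assumption of full rank and then turn to two related optimization problems. The first class of supports below contains the sectors of a conserved additive charge, as well as the subspace spanned by the vectors $|yy\rangle$ of a product basis.

\begin{theorem}\label{thm:supports}
Eq.(\ref{eq:strict}) holds for every entangled state whose support $\cH$ has one of the following forms:
\begin{enumerate}
\item $\cH=\bigoplus_bA_b\otimes B_b$, with mutually orthogonal subspaces $A_b\subseteq A$ and mutually orthogonal subspaces $B_b\subseteq B$,
\item $\cH=\chi^\perp$ for an entangled vector $\chi\in A\otimes B=\C^2\otimes\C^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again we assume that $\psi$ is minimal and derive a contradiction. We keep the notation $P,Q,\Pi$.

(1): Write $\psi=\sum_b\psi^b$ with $\psi^b\in A_b\otimes B_b\otimes V\otimes W$, and set $V_b:=\supp\psi^b_V$ and $W_b:=\supp\psi^b_W$. By orthogonality, $\psi_{AV}=\bigoplus_b\psi^b_{AV}$, and likewise for $BV$, $AW$ and $BW$.

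Any $\xi\in\supp\psi^b_{ABV}$ therefore lies in $\cH\otimes V$ and satisfies $P\xi=Q\xi=\xi$. So Thm.\ref{thm:criterion}(1) forces $\Pi\xi=\xi$. These supports are mutually orthogonal and have dimensions $\dim W_b$, while $\Pi$ has rank $\dim W$. Hence $\sum_b\dim W_b\leq\dim W$. Since the $W_b$ span $W$, their sum is direct, though not necessarily orthogonal. The same holds for the $V_b$. Let $e_b$ on $V$ and $f_b$ on $W$ be the idempotents of these decompositions.

The component of Thm.\ref{thm:criterion}(2) in $A_b\otimes B_b$ reads
\[
(\ln\psi_V)\psi^b+(\ln\psi_W)\psi^b-(\ln\psi^b_{BV}+\ln\psi^b_{BW})\psi^b=\sum_cN_{bc}\psi^c,
\]
where $N_{bc}$ are the blocks of $N$. The operator $(\1-e_b)\otimes f_b$ annihilates all terms except the first, so that $(\1-e_b)(\ln\psi_V)\psi^b=0$. By (a), $V_b$ is invariant under $\ln\psi_V$ and thus under $\psi_V=\sum_c\psi^c_V$. As the sum of the $V_c$ is direct, $\psi^c_V$ vanishes on $V_b$ for $c\neq b$. In other words, the $V_b$ are mutually orthogonal.

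Each $e_b$ is then an orthogonal projector that commutes with $\psi_V$ and $\psi_{BV}$. By Thm.\ref{thm:criterion}(3), $\psi=\psi^b$ for a single $b$. But now $\psi$ is a minimal vector for the full space $A_b\otimes B_b$ and the operator $N_{bb}$, which was excluded in the proof of Thm.\ref{thm:main}.

(2): Since $\chi$ is entangled, $\cH$ is the image of the symmetric subspace under $\1\otimes m$ for some invertible $m$. Let $T:=(\1\otimes m)\mathbbm{F}(\1\otimes m^{-1})$, where $\mathbbm{F}$ is the flip. Then $T$ fixes $\cH$ pointwise, $\1+T$ has range $\cH$, and $\tr_BT=\1$. Conjugation by $T$ exchanges $\cL(A)$ and $\cL(B)$.

As $\ran P$ is spanned by $\cL(B)\ran\Pi$ and $\ran Q$ by $\cL(A)\ran\Pi$, we get $T\ran P=\ran Q$. So $\psi_{AV}$, $\psi_{BV}$ and $\psi_{AW}$ have a common rank $r$. The contraction with $\langle\chi|$ vanishes on $\ran\Pi$. It maps the $2r$-dimensional space $\ran P$ onto $V$, because every linear functional on $A\otimes B$ has the form $\langle\chi|(\1\otimes y)$. Thus
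\begin{equation}\label{eq:ranks}
2r\geq\dim V+\dim W.
\end{equation}

Set $P':=P-\Pi$ and $Q':=Q-\Pi$. For $u\in\ran P'$ let $v:=(\1-\Pi)Tu\in\ran Q'$. Then $u+v\in\cH\otimes V$, and Thm.\ref{thm:criterion}(1) says that $\|u+P'v\|^2+\|Q'u+v\|^2\leq\|u+v\|^2$. Expanding the squares gives
\[
\|Q'u\|^2\leq-2\re\langle u|v\rangle=-2\re\langle u|T|u\rangle.
\]
We sum over an orthonormal basis of $\ran P'$ and use $\tr[P'T]=r-\dim W$ to obtain $\tr[P'Q']\leq2(\dim W-r)$. In particular $r\leq\dim W$, and by symmetry $r\leq\dim V$. Eq.(\ref{eq:ranks}) now forces equality, so that $P'Q'=0$. Hence Eq.(\ref{eq:commute}) holds in this case too.

Define $\cC$ as in the proof of Thm.\ref{thm:main} and let $z$ run over its minimal central projectors. Each space $zV$ factorizes such that $z\Pi=zPQ$ is a tensor product of a projector on $AV_1$ and one on $BV_2$. The support of $\tr_V[z\Pi]$ is therefore a product subspace of $\cH$. It is one-dimensional because $\chi$ is entangled. So $(z\psi)_{AB}$ is a multiple of a pure product state and $I(z\psi)=0$. With Eq.(\ref{eq:F}) we arrive at the contradiction
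\[
I(\psi)=\langle\psi|N|\psi\rangle=\sum_z\langle z\psi|N|z\psi\rangle\leq\sum_zI(z\psi)=0.\qedhere
\]
\end{proof}

This completes the picture for mixtures of Bell states.

\begin{corollary}
A Bell-diagonal two-qubit state has a finite-dimensional optimal extension if and only if it is pure or separable.
\end{corollary}

\begin{proof}
Two Bell vectors span an eigenspace of $\sigma\otimes\sigma$ for a Pauli matrix $\sigma$. So entangled states of rank two, three and four are covered by Thm.\ref{thm:supports}(1), Thm.\ref{thm:supports}(2) and Thm.\ref{thm:main}, respectively. For pure and for separable states, $E_1=\Esq$.
\end{proof}

The squashed entanglement of a channel $\Lambda$ is $\Esq(\Lambda):=\max_\phi\Esq\big(({\rm id}\otimes\Lambda)(\phi)\big)$, where $\phi$ runs over pure states on the input and a reference system $A$ of the same dimension. It is an upper bound on the two-way assisted quantum and private capacities \cite{TGW}. Define $E_n(\Lambda)$ by the analogous supremum.

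\begin{corollary}
If $\Lambda$ has a positive definite Choi matrix and is not entanglement breaking, then $E_n(\Lambda)>\Esq(\Lambda)$ for all $n$.
\end{corollary}

\begin{proof}
The maximum exists since $\Esq$ is continuous \cite{AF}. It is attained at an entangled output $\rho$, because separable outputs give zero and the Choi state is entangled. The support of $\rho$ is $\supp\phi_A\otimes B$. Hence $E_n(\Lambda)\geq E_n(\rho)>\Esq(\rho)$ by Thm.\ref{thm:supports}(1).
\end{proof}

Finally, consider the quantum information bottleneck \cite{DHW}. Here a source $\rho_{XY}$ with purifying system $R$ is compressed by a channel from $X$ to $V$, and the cost $I(YR:V)$ is traded against the retained mutual information $I(Y:V)$. The connection with the squashed entanglement was used in \cite{WCDHW} for a binary source.

\begin{corollary}
Let $\rho_{XY}=\sum_yp_y|\eta_y\rangle\langle\eta_y|\otimes|y\rangle\langle y|$, where $p_y>0$ and the unit vectors $\eta_y$ are linearly independent but not all mutually orthogonal. Then no channel with finite-dimensional output minimizes $I(YR:V)-2I(Y:V)$.
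\end{corollary}

\begin{proof}
Choose the purification $\sum_y\sqrt{p_y}\,|\eta_y\rangle|y\rangle|y\rangle$. By the symmetry between $Y$ and $R$, the objective equals $I(Y:R|V)-I(Y:R)$. Every extension of $\rho_{YR}$ arises from a channel on $X$ \cite{CW}, so a minimizer would attain $\Esq(\rho_{YR})$.

By linear independence, the support of $\rho_{YR}$ is spanned by the vectors $|yy\rangle$. Since some matrix element $\langle yy|\rho_{YR}|y'y'\rangle$ with $y\neq y'$ is non-zero, the partial transpose is not positive, and $\rho_{YR}$ is entangled. Thus Thm.\ref{thm:supports}(1) applies.
\end{proof}

Our arguments give no rate for the convergence in Eq.(\ref{eq:chain}). They leave open whether $\Esq$ is computable, and whether the infimum is attained once infinite-dimensional conditioning systems are admitted.

\appendix
\section{Algebraic Lemmas}

This appendix contains the two facts about matrix algebras that enter the proof of Thm.\ref{thm:main}.

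\begin{lemma}\label{lem:star}
Let $\cD\subseteq\cL(X)$ be a subalgebra containing $\1$, and let $k_i\in\cL(X)$ be Hermitian operators with joint commutant $\C\1$. If $[g,k_i]\in\cD$ for all $g\in\cD$ and all $i$, then $\cD$ is closed under adjoints.
\end{lemma}

\begin{proof}
Let $\{d_s\}$ be a Hilbert-Schmidt orthonormal basis of $\cD$ and $\pi$ the orthogonal projection of $\cL(X)$ onto $\cD$. The operator $\sum_sd_sd_s^*$ does not depend on the choice of the basis. For real $t$, conjugation by $e^{itk_j}$ maps $\cD$ isometrically onto itself. Hence this operator commutes with every $k_j$ and equals $c\1$ for some $c$. It follows that $\sum_s\|xd_s\|_2^2=c\|x\|_2^2$ for all $x\in\cL(X)$.

For $g\in\cD$ we have $gd_s\in\cD$, and therefore
\[
\sum_s\|\pi(g^*d_s)\|_2^2=\sum_{s,s'}\big|\tr[(gd_{s'})^*d_s]\big|^2=\sum_{s'}\|gd_{s'}\|_2^2=c\|g\|_2^2=\sum_s\|g^*d_s\|_2^2.
\]
So $g^*d_s\in\cD$ for every $s$. Since $\1$ is a linear combination of the $d_s$, we get $g^*\in\cD$.
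\end{proof}

\begin{lemma}\label{lem:product}
Let $G:U_1\otimes U_2\to V_1\otimes V_2$ be invertible and $\cB:=\1\otimes\cL(V_2)$. If
\[
G(\1\otimes\cL(U_2))G^{-1}\subseteq\cB\quad\text{and}\quad G(\cL(U_1)\otimes\1)G^{-1}\cap\cB=\C\1,
\]
then $G=G_1\otimes G_2$ for linear maps $G_i:U_i\to V_i$.
\end{lemma}

\begin{proof}
Let $x=\sum_{i,j}x_{ij}\otimes|i\rangle\langle j|$ belong to the algebra $G^{-1}\cB G$. By the first assumption, so does
\[
x_{ij}\otimes\1=\sum_l(\1\otimes|l\rangle\langle i|)\,x\,(\1\otimes|j\rangle\langle l|).
\]
By the second, each $x_{ij}$ is a multiple of $\1$. Thus $G^{-1}\cB G=\1\otimes\cL(U_2)$, and conjugation by $G$ induces an algebra isomorphism $\cL(U_2)\to\cL(V_2)$. By the Skolem-Noether theorem, this isomorphism is conjugation by an invertible $G_2:U_2\to V_2$. Then $(\1\otimes G_2^{-1})G$ intertwines all operators $\1\otimes y$ with $y\in\cL(U_2)$, and is therefore of the form $G_1\otimes\1$.
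\end{proof}

\begin{thebibliography}{99}

\bibitem{Tucci} R.~R. Tucci, ``Entanglement of distillation and conditional mutual information,'' arXiv:quant-ph/0202144, 2002.

\bibitem{CW} M.~Christandl and A.~Winter, ``\,`Squashed entanglement': An additive entanglement measure,'' \emph{J. Math. Phys.}, vol.~45, p.~829, 2004.

\bibitem{BW} V.~Blakaj and M.~M. Wolf, ``Transcendental properties of entropy-constrained sets,'' arXiv:2111.10363, 2021.

\bibitem{BG} S.~Beigi and A.~Gohari, ``On dimension bounds for auxiliary quantum systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, p.~368, 2014.

\bibitem{AS} R.~G. Ahmed and G.~Smith, ``No cardinality bound for squashed entanglement,'' arXiv:2609.14031, 2026.

\bibitem{WCDHW} L.~H. Wolff, M.~Christandl, B.~Durhuus, C.~Hirche, and A.~Winter, ``Incompressible quantum information,'' arXiv:2611.28361, 2026.

\bibitem{Siddhu} V.~Siddhu, ``Entropic singularities give rise to quantum transmission,'' \emph{Nat. Commun.}, vol.~12, p.~5750, 2021.

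\bibitem{BV} S.~Bravyi and M.~Vyalyi, ``Commutative version of the local Hamiltonian problem and common eigenspace problem,'' \emph{Quantum Inf. Comput.}, vol.~5, p.~187, 2005.

\bibitem{LR} E.~H. Lieb and M.~B. Ruskai, ``Proof of the strong subadditivity of quantum-mechanical entropy,'' \emph{J. Math. Phys.}, vol.~14, p.~1938, 1973.

\bibitem{Lindblad} G.~Lindblad, ``Completely positive maps and entropy inequalities,'' \emph{Commun. Math. Phys.}, vol.~40, p.~147, 1975.

\bibitem{HJPW} P.~Hayden, R.~Jozsa, D.~Petz, and A.~Winter, ``Structure of states which satisfy strong subadditivity of quantum entropy with equality,'' \emph{Commun. Math. Phys.}, vol.~246, p.~359, 2004.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}. Springer, 2nd~ed., 1976.

\bibitem{Rockafellar} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{TGW} M.~Takeoka, S.~Guha, and M.~M. Wilde, ``The squashed entanglement of a quantum channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, p.~4987, 2014.

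\bibitem{AF} R.~Alicki and M.~Fannes, ``Continuity of quantum conditional information,'' \emph{J. Phys. A}, vol.~37, p.~L55, 2004.

\bibitem{DHW} N.~Datta, C.~Hirche, and A.~Winter, ``Convexity and operational interpretation of the quantum information bottleneck function,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.

\end{thebibliography}

\end{document}
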